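\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,theorem}

\def\P{{\mathbf{P}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\E{{\mathcal{E}}}
\def\M{{\mathcal{M}}}
\def\N{{\mathcal{N}}}
\def\OO{{\mathcal{O}}}
\def\LL{{\mathcal{L}}}
\def\VV{{\mathcal{V}}}
\def\m{{\mathfrak{m}}}
\def\p{{\mathfrak{p}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pd}{pd}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent\textbf{Proof}. }
\newcommand{\owari}{\hfill$\square$\medskip}

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
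\newtheorem{define}[theorem]{Definition}
{\theorembodyfont{\rmfamily}\newtheorem{example}[theorem]{Example}}

\title{Combinatorial addition-deletion theorems\\ for several hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abe proved that when one hyperplane is added to or deleted from a free arrangement, the intersection lattice decides whether the result is free. We prove the same for any change by at most three hyperplanes, in every dimension and over every field. We also prove it for the addition or deletion of arbitrarily many hyperplanes, provided that a curve attached to them has genus at most two. Both bounds are optimal for criteria which use only the lattice. The proofs rest on a freeness criterion for any number of hyperplanes, which consists of a single identity between characteristic polynomials.
\end{abstract}

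\section{Introduction}

Let $\K$ be a field, $V=\K^\ell$ and $S=\mathrm{Sym}(V^*)$. Let $\A$ be an \textbf{arrangement} of linear hyperplanes $H=\ker\alpha_H$ in $V$, with intersection lattice $L(\A)$ and characteristic polynomial $\chi(\A;t)$. It is \textbf{free} if
$$
D(\A):=\{\theta\in\Der S\mid \theta(\alpha_H)\in S\alpha_H\ \text{for all } H\in\A\}
$$
is a free $S$-module. We write $L_s(\A)$ for the set of flats of codimension $s$, $\A_Z$ for the set of members of $\A$ containing a subspace $Z$, and $\A^Z$ for the restriction of $\A$ to $Z$. Our starting point is Abe's combinatorial form of Terao's addition-deletion theorem \cite{T1}.

\begin{theorem}[\cite{A1}, and Theorem 1.4 in \cite{A2}]
Let $H\in\A$, and suppose that one of $\A$ and $\A\setminus\{H\}$ is free. Then both are free if and only if $\chi(\A_Z^H;t)$ divides $\chi(\A_Z;t)$ for all $Z\in L(\A^H)$.
\label{abe}
\end{theorem}

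How many hyperplanes can be changed before the lattice stops deciding freeness? With no bound on their number, this is Terao's conjecture, which fails over $\mathbb{F}_{121}$ by \cite{Ts} and is open over $\mathbb{C}$. The closest earlier result is due to Abe and Yamaguchi \cite{AYa}. They treat the addition or deletion of two hyperplanes, and of three when $\ell=3$, by finding intermediate free arrangements and applying Theorem \ref{abe}. For more hyperplanes, the multiple addition and deletion theorems of \cite{ABCHT} and \cite{AT} give sufficient conditions for freeness.

Our answer uses the following invariant of the lattice.

\begin{define}
A \textbf{pair} $(\A,\B)$ consists of arrangements $\B\subset\A$. We write $\A\setminus\B=\{H_1,\ldots,H_k\}$. The pair is \textbf{free} if both members are free. Let $\Gamma$ be the graph on $\{1,\ldots,k\}$ in which $i\sim j$ when $H_i\cap H_j$ lies on a third member of $\A$. For a connected component $J$ of $\Gamma$, put
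$$
g(J):=\binom{|J|-1}{2}-|\{W=H_i\cap H_j\mid i\neq j\in J,\ \B_W=\emptyset\}|.
$$
The \textbf{genus} $g$ of the pair is the maximum of the numbers $g(J)$.
\end{define}

If no three $H_i$ share a flat of codimension two, then $g(J)$ is the first Betti number of the graph $J$. Always $g\le 1$ when $k\le 3$. Two pairs, possibly over different fields, are \textbf{isomorphic} if some isomorphism $L(\A)\simeq L(\tilde\A)$ carries $\B$ to $\tilde\B$. The main result is the following.

\begin{theorem}
Let $(\A,\B)$ and $(\tilde\A,\tilde\B)$ be isomorphic pairs of genus at most two. If $(\A,\B)$ is free and one of $\tilde\A,\tilde\B$ is free, then so is the other. This is false in genus three.
\label{main}
\end{theorem}

There is no restriction on $k$ or $\ell$, and no hypothesis on localizations or intermediate arrangements. For three hyperplanes we can also mix additions and deletions.

\begin{theorem}
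Let $\B$ be free and $|\A\setminus\B|+|\B\setminus\A|\le 3$. Then the freeness of $\A$ is determined by $L(\A\cup\B)$ with its two sets of atoms $\A$ and $\B$, independently of the field. This is false if $3$ is replaced by $4$.
\label{three}
\end{theorem}

Both theorems come from a criterion valid for all pairs. Assume that $\K$ is algebraically closed and $\ell\ge3$, which is no loss of generality. Restrict the sheaf of $D(\B)/D(\A)$ to a general plane in $\P(V)$. We obtain a torsion-free sheaf $\M$ of rank one on a union of $k$ lines. Its direct image under a general projection to $\P^1$ is $\bigoplus_{i=1}^k\OO(-h_i)$, and we call the multiset $h=(h_1,\ldots,h_k)$ the \textbf{relative exponents} of the pair. They depend only on a general plane section of the pair.

\begin{theorem}
Let $(\A,\B)$ be a pair with at least one free member. Then it is free if and only if
\begin{equation}
\chi(\A;t)\prod_{i=1}^k(t-h_i)=\chi(\B;t)\prod_{i=1}^k(t-h_i-1).
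\label{id}
\end{equation}
\label{crit}
\end{theorem}

Unlike Theorem \ref{abe}, this has no local conditions. For $k=1$ we have $h_1=|\B|-|\A^{H_1}|$, and (\ref{id}) says that $\chi(\A^{H_1};t)$ divides $\chi(\A;t)$. So this case contains Conjecture 3.5 (1) of \cite{A2}.

For $k\le3$ we can state the criterion in terms of the lattice alone. For an arrangement $\E$ and $H\notin\E$, put $b(\E,H):=|\E|-|\{L\cap H\mid L\in\E\}|$, and let
$$
b_i:=b(\B,H_i),\quad b_i':=b(\A\setminus\{H_i\},H_i),\quad
m_i:=b(\B\cup\{H_1,\ldots,H_{i-1}\},H_i).
$$
A pair with $k=3$ is \textbf{exceptional} if the following hold:
\begin{itemize}
\item[(i)] $\codim (H_1\cap H_2\cap H_3)=3$;
\item[(ii)] there is $d$ such that $b_i=d$ and $b_i'=d+2$ for all $i$;
\item[(iii)] $b(\B_Z,H_i)\ne b(\B_Z,H_j)$ for some $Z\in L_3(\A)$ lying on $H_i$ and $H_j$ but not on the third hyperplane.
\end{itemize}

\begin{theorem}
Let $(\A,\B)$ be a pair with at least one free member, and assume that $k\le3$ or $g=0$. If the pair is exceptional, put $m:=(d+1,d+1,d+1)$. Otherwise number the $H_i$ so that $\sum m_i^2$ is minimal, and put $m:=(m_1,\ldots,m_k)$. Then the pair is free if and only if (\ref{id}) holds with $m$ in place of $h$.
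\label{explicit}
\end{theorem}

The optimality in Theorems \ref{main} and \ref{three} comes from an example of Ziegler \cite{Z}, which compares characteristics zero and three. We do not know whether these bounds are optimal over a fixed field.

Several ingredients have earlier sources. For $k=1$, the quotient $D(\B)/D(\A)$ and its dual are studied in \cite{T1}, \cite{A3}, \cite{AD} and \cite{AM}. A line bundle on an added smooth plane curve is used in \cite{STY}. The proof of Proposition \ref{defect} is the splitting argument of \cite{EF} and \cite{AYo1}, which was applied to Ziegler restrictions in \cite{AYo2}. Lemma \ref{sign} is in the spirit of the comparison of Chern and Poincar\'e polynomials in \cite{DS}.

The article is organized as follows. Known results are collected in \S2. In \S3 we prove Theorem \ref{crit}. In \S4 we study the curve attached to a pair. In \S5 we prove Theorem \ref{explicit} and the positive parts of Theorems \ref{main} and \ref{three}. The examples are in \S6.

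\section{Preliminaries}

Extending $\K$, or taking a product with an empty arrangement, changes none of our statements. So $\K$ is algebraically closed in the proofs, and we increase $\ell$ when convenient. Put $\pi(\A;z):=(-z)^\ell\chi(\A;-1/z)$.

We use the following facts from \cite{OT}. The module $D(\A)$ is reflexive. If $\A\neq\emptyset$, the Euler derivation generates a direct summand $S(-1)$ of it, and $1+z$ divides $\pi(\A;z)$. Arrangements of rank at most two are free, and so are localizations of free arrangements. If $\A$ is free with exponents $\exp(\A)=(d_1,\ldots,d_\ell)$, then $\pi(\A;z)=\prod(1+d_iz)$ by Terao's factorization theorem.

For a finitely generated graded $S$-module $E$, write
$$
K(E;q):=(1-q)^\ell\,\mathrm{Hilb}(E;q)=\sum_d n_dq^d,\qquad
c(E;z):=\prod_d(1+dz)^{n_d}.
$$
The class of $K(E;q)$ modulo $(1-q)^{s+1}$ determines $c(E;z)$ modulo $z^{s+1}$.

Order $L(\A)$ by reverse inclusion, with M\"obius function $\mu$. A contravariant functor $Z\mapsto E_Z$ from $L(\A)$ to finitely generated graded modules is \textbf{local} if $(E_Z)_\p\to(E_{Z(\p)})_\p$ is an isomorphism for every $Z$ and every prime $\p$. Here $Z(\p)$ is the intersection of the $H\in\A_Z$ with $\alpha_H\in\p$.

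\begin{theorem}[Solomon--Terao, \S6 in \cite{ST}]
For a local functor and $Z\in L(\A)$, the sum $\sum_{Z'\supset Z}\mu(Z',Z)K(E_{Z'};q)$ is divisible by $(1-q)^{\codim Z}$.
\label{ST}
\end{theorem}

Call a function on $L(\A)$ \textbf{$s$-local} if it is a linear combination of indicator functions of the sets $\{Z\mid Z\subset Z'\}$ with $Z'\in L(\A)$ and $\codim Z'\le s$. The product of an $s$-local and an $s'$-local function is $(s+s')$-local. Hence the coefficient of $z^s$ in $\log\pi(\B_Z;z)$ is $s$-local for every $\B\subset\A$. By Theorem \ref{ST}, so is the coefficient of $z^s$ in $\log c(E_Z;z)$.

\begin{lemma}
Let $E$ be a graded $S$-module of rank $\ell-1$ and projective dimension one, which is locally free outside the origin. Then the coefficient of $z^\ell$ in $c(E;-z)$ is positive.
\label{porteous}
\end{lemma}

\pf
Take a minimal resolution $0\to F_1\to F_0\to E\to0$. Adjoin a variable and regard $F_1\to F_0$ as a map of bundles on $\P^\ell$. It drops rank at exactly one point, which has the expected codimension $\ell$. By the Thom--Porteous formula (\cite{F}, Theorem 14.4), $c_\ell(F_0-F_1)$ is a positive multiple of this point. \owari

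\section{The relative exponents}

Fix a pair $(\A,\B)$. Put $\alpha_i:=\alpha_{H_i}$, $R_i:=S/(\alpha_i)$ and $R:=S/(\alpha_1\cdots\alpha_k)$. The map
$$
\partial:D(\B)\to\bigoplus_i R_i,\qquad \theta\mapsto(\theta(\alpha_i))_i
$$
has kernel $D(\A)$. We enlarge its image to
$$
M=M(\A,\B):=\Big\{F\in\bigoplus_iR_i\ \Big|\ (F_i)_{H_i\supset W}\in\partial D(\B_W)\ \text{for all } W\in L_2(\A)\Big\}.
$$
A subscript $Z\in L(\A)$ will refer to the localized pair $(\A_Z,\B_Z)$. Let
$$
B_i:=\prod_{W\in\{L\cap H_i\mid L\in\B\}}\alpha_W^{|\B_W|-1}\in R_i
$$
be Terao's polynomial, where $\alpha_W$ defines $W$ in $H_i$. It has degree $b_i$. Let $B_i'$, of degree $b_i'$, be the same polynomial for $\A\setminus\{H_i\}$ in place of $\B$.

\begin{lemma}
\begin{itemize}
\item[(1)] Let $W\in L_2(\A)$ have ideal $\p_W$, and put $R_W:=S/(\prod_{H_i\supset W}\alpha_i)$. Up to a shift, $M_W\simeq R_W$ if $\B_W\ne\emptyset$, and $M_W\simeq\p_WR_W$ if $\B_W=\emptyset$.
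\item[(2)] $\bigoplus B_i'R_i\subset M\subset\bigoplus B_iR_i$.
\item[(3)] The functor $Z\mapsto M_Z$ is local. The $R$-module $M$ satisfies Serre's condition $(S_2)$, and it agrees with $\partial D(\B)$ outside the flats of codimension three.
\item[(4)] If $\A$ is free, then $\partial D(\B)=M$.
\end{itemize}
\label{basic}
\end{lemma}

\pf
Let $\p_W=(x,y)$. The map $\theta\mapsto y\theta(x)-x\theta(y)$ sends $\Der S$ onto $\p_W$. On a hyperplane $H\supset W$, its value is $\alpha_W\theta(\alpha_H)$ up to a nonzero scalar. Therefore
$$
D(\B_W)/D(\A_W)\simeq\Big(\p_W\cap\Big(\prod_{H\in\B_W}\alpha_H\Big)\Big)\Big/\Big(\prod_{H\in\A_W}\alpha_H\Big),
$$
and (1) and (2) follow.

The quotient $(\bigoplus_{H_i\supset W}R_i)/M_W$ is extended from a $\K[x,y]$-module of finite length. So the condition imposed at $W$ is vacuous away from $W$, and all associated primes of $(\bigoplus R_i)/M$ have height two in $S$. This gives (3).

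If $\A$ is free, then $D(\B)/D(\A)$ has depth at least two at every prime of height at least three. Hence the support of $M/\partial D(\B)$ has no minimal prime, which is (4). \owari

Let $\Pi$ be a general plane, $\Lambda_i:=\Pi\cap\P(H_i)$ and $Y:=\bigcup\Lambda_i$. By Lemma \ref{basic} (3), $\M=\M(\A,\B)$ is the restriction to $\Pi$ of the sheaf of $M$. For $\B\subset\E\subset\A$ we have an exact sequence
\begin{equation}
0\to\M(\A,\E)\to\M(\A,\B)\to\M(\E,\B)\to0.
\label{seq}
\end{equation}
So every numbering of the $H_i$ gives a filtration of $\M$ with quotients $\OO_{\Lambda_i}(-m_i)$. It follows that $\sum_i\max(d-h_i+1,0)\le\sum_i\max(d-m_i+1,0)$ for all $d$, with equality for large $d$. Summing over $d$, we obtain
\begin{equation}
\sum h_i=\sum m_i,\qquad \sum h_i^2\le\sum m_i^2,
\label{major}
\end{equation}
with equality in the second relation only if $h=(m_1,\ldots,m_k)$ as multisets. We write $H^0_*(\M):=\bigoplus_dH^0(\M(d))$.

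\begin{prop}
There is an integer $\Delta\ge0$ such that
\begin{equation}
K(M;q)\equiv(1-q)\sum_iq^{h_i}-\Delta(1-q)^3\pmod{(1-q)^4}.
\label{K}
\end{equation}
The following are equivalent: (a) $\Delta=0$; (b) $M$ is Cohen--Macaulay; (c) $M\to H^0_*(\M)$ is surjective. In that case $K(M;q)=(1-q)\sum q^{h_i}$, and the restriction of $M$ to any plane not contained in an $H_i$ has the same Hilbert function as $H^0_*(\M)$.
\label{defect}
\end{prop}

\pf
Let $\ell\ge4$. Projection from a general point maps $\bigcup\P(H_i)$ finitely onto $\P^{\ell-2}$. By $(S_2)$, $M=H^0_*(\VV)$ for a reflexive sheaf $\VV$ on $\P^{\ell-2}$. Its restrictions $\VV_r$ to the members $\P^r$ of a general flag are reflexive (\cite{HL}, Corollary 1.1.14), and $\VV_1=\bigoplus\OO(-h_i)$. Let $\Delta$ be the length of the cokernel of $H^0_*(\VV_2)\to H^0_*(\VV_1)$. Then
$$
(1-q)^3\,\mathrm{Hilb}(H^0_*(\VV_2);q)\equiv\sum q^{h_i}-\Delta(1-q)^2\pmod{(1-q)^3}.
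$$
The Hilbert polynomial of $\VV_2$ is an iterated difference of that of $\VV$, so (\ref{K}) follows. Clearly (c) implies (a).

If $\Delta=0$, then $H^0_*(\VV_2)$ is free modulo a linear form, so it is free. Suppose that $r\ge3$ and $\VV_{r-1}$ splits. Then $H^1(\VV_r(d-1))\to H^1(\VV_r(d))$ is surjective for all $d$. These groups vanish for $d\ll0$ by reflexivity, hence for all $d$. So $H^0_*(\VV_r)$ is free modulo a linear form, and $\VV_r$ splits. This proves (b).

If $M$ is Cohen--Macaulay, the equations of a plane not contained in an $H_i$ form an $M$-regular sequence. The quotient has depth two, so it is the module of sections of its sheaf. This gives (c) and the last assertions. \owari

From now until the end of this section, one of $\A,\B$ is free. For $Z\in L(\A)$ put
$$
\epsilon_Z(z):=\log\pi(\B_Z;z)-\log\pi(\A_Z;z)-\log c(M_Z;z).
$$
Its coefficient of $z^s$ is $s$-local. If $(\A_Z,\B_Z)$ is free, then $\epsilon_Z=0$ by Lemma \ref{basic} (4).

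\begin{lemma}
Let $Z\in L_s(\A)$. Assume that $M_Z$ is Cohen--Macaulay, that $(\A_Z,\B_Z)$ is not free, and that $(\A_{Z'},\B_{Z'})$ is free for all $Z'\supsetneq Z$. Then $\epsilon_Z=\kappa_Zz^s+O(z^{s+1})$, where $\kappa_Z>0$ if $\B$ is free, and $(-1)^{s-1}\kappa_Z>0$ if $\A$ is free.
\label{sign}
\end{lemma}

\pf
The lower coefficients vanish by locality. Passing to $V/Z$, we may assume that $Z=0$ and $\ell=s\ge3$. Note that $\pd M=1$.

Let $\A$ be free. Then $D(\B)/D(\A)=M$, so $D(\B)=S(-1)\oplus E$ with $E$ as in Lemma \ref{porteous}. We have
$$
\epsilon_Z=\log\frac{\pi(\B;z)}{1+z}-\log c(E;z).
$$
The polynomial $\pi(\B;z)/(1+z)$ has degree less than $s$, so Lemma \ref{porteous} gives the sign.

Let $\B$ be free. The module $M/\partial D(\B)$ has finite length and $s\ge3$, so dualizing gives
$$
0\to D(\B)^*\to D(\A)^*\to\Ext^1_S(M,S)\to0.
$$
The last term is resolved by the dual of a minimal resolution of $M$. Hence $D(\A)^*=S(1)\oplus E$ with $E$ as in Lemma \ref{porteous}, and $(1+z)c(E;-z)=\pi(\B;z)/c(M;z)$. Thus
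$$
\epsilon_Z=\log c(E;-z)-\log\frac{\pi(\A;z)}{1+z},
$$
and we conclude in the same way. \owari

For $Z\in L_3(\A)$, the module $M_Z$ is Cohen--Macaulay by $(S_2)$, and both cases of Lemma \ref{sign} give $\kappa_Z>0$. Let $\kappa\ge0$ be the sum of the $\kappa_Z$ over the $Z\in L_3(\A)$ at which the pair is not free. By locality and (\ref{K}),
\begin{equation}
\log\frac{\pi(\B;z)}{\pi(\A;z)}=\sum_i\log\frac{1+h_iz}{1+(h_i+1)z}+(\kappa+2\Delta)z^3+O(z^4).
\label{third}
\end{equation}

\noindent
\textbf{Proof of Theorem \ref{crit}}.
If the pair is free, then $M=D(\B)/D(\A)$ is Cohen--Macaulay. Computing $K(M;q)$ by Proposition \ref{defect} gives the equality of multisets
\begin{equation}
\exp(\A)\cup\{h_i\}_i=\exp(\B)\cup\{h_i+1\}_i,
\label{multi}
\end{equation}
which is (\ref{id}).

Conversely, assume (\ref{id}). Then $\Delta=0$ by (\ref{third}). So $M$ and all $M_Z$ are Cohen--Macaulay. Moreover, $c(M;z)=\pi(\B;z)/\pi(\A;z)$, that is, $\epsilon_T=0$ for $T=\bigcap_{H\in\A}H$. Suppose that the pair is not free, and let $s$ be the least codimension of a flat at which it is not free. By locality, the coefficient of $z^s$ in $\epsilon_T$ is the sum of the $\kappa_Z$ over such flats of codimension $s$. By Lemma \ref{sign} these numbers are nonzero and have the same sign, a contradiction. \owari

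Comparing the coefficients of $z^2$ and $z^3$ in (\ref{third}) also gives the following.

\begin{cor}
Suppose that one of $\A,\B$ is free, and that (\ref{id}) holds with some integers $h_1',\ldots,h_k'$ in place of the $h_i$. Then $\sum h_i'=\sum h_i$ and $\sum (h_i')^2\le\sum h_i^2-2\Delta$.
\label{ineq}
\end{cor}

\section{The curve of a pair}

The singular points of $Y$ correspond to the flats $W\in L_2(\A)$ lying on $j_W\ge2$ of the $H_i$. At each such point with $\B_W=\emptyset$, replace the local ring $(\OO,\m)$ by $\End(\m)=\Hom(\m,\OO)$. Call the resulting curve $C$. Since $\OO$ is Gorenstein, it has colength one in the new ring. Explicitly, we adjoin all functions on the normalization which vanish to order at least $j_W-2$ on each branch. For $j_W=2$ this separates the branches, and for $j_W=3$ it gives three coordinate axes. The union of a proper subset of the branches is unchanged.

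Thus the connected components of $C$ correspond to those of $\Gamma$, and they have arithmetic genus $g(J)$. The curves of $(\A,\E)$ and $(\E,\B)$ are partial normalizations of subcurves of $C$. So these pairs have genus at most $g$.

By Lemma \ref{basic} (1),
$$
\N:=\mathcal{H}om_Y(\M,\omega_Y)
$$
is a line bundle on $C$. It has degree $b_i'-2$ on $\Lambda_i$, and $H^0(\N(-d))$ is dual to $H^1(\M(d))$. If $j_W=2$ whenever $\B_W=\emptyset$, then $\M$ is also a line bundle on $C$, of degree $-b_i$ on $\Lambda_i$.

For $\emptyset\ne J\subsetneq\{1,\ldots,k\}$, put $\E_J:=\B\cup\{H_i\}_{i\in J}$. Let $C_J\subset C$ be the corresponding subcurve, and let $e(J)$ be the length of $C_J\cap C_{J^c}$. A flat $W$ with $j'\ge1$ branches in $J$ and $j''\ge1$ branches in $J^c$ contributes $j'j''$ if $\B_W\neq\emptyset$, and $j'j''-1$ otherwise. By Lemma \ref{basic} (1), $e(J)$ is also the length of the cokernel of
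\begin{equation}
\M\hookrightarrow\M(\E_J,\B)\oplus\M(\E_{J^c},\B).
\label{cut}
\end{equation}
In particular $e_i:=e(\{i\})=b_i'-b_i$. If $C$ is connected, summing the contributions gives
\begin{equation}
\sum_i(e_i-2)=2g-2-\sum_{W:\ \B_W=\emptyset}(j_W-2).
\label{valence}
\end{equation}

\begin{define}
An arrangement $\B\subsetneq\E\subsetneq\A$ \textbf{splits} the pair if $H^0_*(\M)\to H^0_*(\M(\E,\B))$ is surjective. A pair with $k\ge2$ and $g\le2$ is \textbf{balanced} if $e(J)\ge2$ for all $J$, and there is an integer $d$ such that $b_i\le d\le b_i'-2$ for all $i$.
\end{define}

Being balanced is a property of the lattice. If $\E$ splits the pair, then $h$ is the union of the relative exponents of $(\A,\E)$ and $(\E,\B)$.

\begin{lemma}
\begin{itemize}
\item[(1)] If $M$ is Cohen--Macaulay and $\E$ splits the pair, then $M\to M(\E,\B)$ is surjective. If moreover the pair is free, then $\E$ is free.
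\item[(2)] A pair with $k\ge2$ and $g\le2$ which is not split by any $\E$ is balanced.
\end{itemize}
\label{split}
\end{lemma}

\pf
(1) The composite $M\to M(\E,\B)\to H^0_*(\M(\E,\B))$ is surjective. By Proposition \ref{defect}, $M(\E,\B)$ is Cohen--Macaulay, and the last module is its quotient by the equations of $\Pi$. Nakayama's lemma gives the surjectivity. For a free pair it follows that $D(\B)/D(\E)=M(\E,\B)$ has projective dimension one, so $\E$ is free.

(2) If $e(J)\le1$, the graded submodules of $H^0_*$ of the cokernel of (\ref{cut}) are totally ordered. So the image of one summand is contained in the image of the other, and $\E_J$ or $\E_{J^c}$ splits the pair. Hence $e(J)\ge2$ for all $J$. By (\ref{valence}), $e_i>2$ for at most two $i$.

Suppose that there is no $d$, so that $a:=\min_i(b_i'-2)<\max_ib_i$. Call $H_i$ low if $b_i'=a+2$, and high if $b_i\ge a+1$. Both kinds occur and no hyperplane is of both kinds. The remaining hyperplanes have $e_i>2$, so there are at most two of them.

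Let $\E$ consist of $\B$ and the high hyperplanes. As long as a remaining hyperplane $H\notin\E$ has $b(\E,H)\ge a+1$, add it to $\E$. Number the $H_i$ in the order in which they entered $\E$, followed by the other remaining ones, and then the low ones. Adding one hyperplane to the first argument of $b(\cdot,H)$ increases it by $0$ or $1$. Hence $m_i\ge a+1$ for $H_i\in\E$, and $m_i\le a+2$ for $H_i\notin\E$. So $H^0(\M(\E,\B)(r))=0$ for $r\le a$, and $H^1(\M(\A,\E)(r))=0$ for $r>a$. By (\ref{seq}), $\E$ splits the pair, a contradiction. \owari

Consider a balanced pair, and call $\Lambda_i$ \textbf{bivalent} if $e_i=2$. Since $2\le e_i\le k-1$, we have $k\ge3$. By (\ref{valence}), $g\in\{1,2\}$ and all but at most two lines are bivalent. In particular $d$ is unique, and $d\ge0$. Put
$$
n:=\deg\N(-d)=\sum_i(b_i'-2-d),\qquad \nu:=\dim H^0(\N(-d)).
$$
By (\ref{valence}), $0\le n\le2g-2$, and if $n=2$, then $\M(d)$ is a line bundle of degree zero on every line. The Riemann--Roch theorem gives $\dim H^0(\M(d))=\nu+g-1-n$. We call the pair \textbf{nonspecial} if $\nu$ has its least possible value $\max(0,n+1-g)$.

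\begin{lemma}
Let the pair be balanced.
\begin{itemize}
\item[(1)] All $h_i$ lie in $\{d,d+1,d+2\}$. The value $d+2$ occurs $\nu$ times, and $d$ occurs $\nu+g-1-n$ times.
\item[(2)] If $\Lambda_u$ is bivalent, then both $H^0(\M(d+1))$ and $H^0(\N(1-d))$ map onto $H^0(\OO_{\Lambda_u}(1))$.
\item[(3)] If the pair is free and nonspecial, then $\rank\A\ge k$. If also $n=g-1$, then $\rank\A\ge k+1$.
\end{itemize}
\label{bal}
\end{lemma}

\pf
Number $\Lambda_u$ first, then the lines which are not bivalent, then the rest. In this order all $m_i\le b_i+2\le d+2$. Hence $\M(d+1)$ and $\M(\A,\B\cup\{H_u\})(d+1)$ have no $H^1$. In the reverse order all $m_i\ge b_i'-2\ge d$. Hence $\M(d-1)$ and $\M(\A\setminus\{H_u\},\B)(d-1)$ have no $H^0$. Now (1) and (2) follow from (\ref{seq}) and duality.

In (3), all $h_i$ equal $d+1$ if $n=g-1$, and all but one do otherwise. By (\ref{multi}), $\A$ has at least $k$, respectively $k-1$, exponents which are at least $d+2$. It also has the exponent $1$. \owari

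Next we describe how $\M$ varies with the plane. Let $k\ge2$, put $X:=H_1\cap\cdots\cap H_k$, and write $V=V'\oplus X$. Parametrize planes by linear maps $(\sigma,\tau):\K^3\to V'\oplus X$, and fix a general $\sigma$. Then $Y\subset\P^2$, $C$, $\M_X$ and $\N_X$ do not depend on $\tau$.

For $U\in\A^X$ choose a defining form $t_U$ on $X$. Let $G_{i,U}$ be the product of the factors $\alpha_W^{|\B_W|-1}$ of $B_i$ with $W\cap X=U$, where $\alpha_W$ is normalized as $t_U$ plus a form on $V'$. Such a flat $W$ lies on only one of $H_1,\ldots,H_k$, so these are also the corresponding factors of $B_i'$. Let $D_U$ be the divisor cut out on each $\Lambda_i$ by $G_{i,U}$. It depends only on the linear form $\xi_U:=t_U\circ\tau$ on $\K^3$. For general $\tau$ it lies in the smooth locus of $Y$. By the definition of $M$,
\begin{equation}
\M=\M_X\Big(-\sum_UD_U\Big),\qquad \N=\N_X\Big(\sum_UD_U\Big),\qquad \M_U=\M_X(-D_U).
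\label{twist}
\end{equation}

Let $i\sim j$ and $W=H_i\cap H_j$. The restriction of $G_{i,U}$ to $W$ is a product of powers of the equations of the flats $Z\in L_3(\A)$ with $Z\subset W$ and $Z\cap X=U$. Let $o_i(Z)$ be the exponent at $Z$. It is determined by the lattice. We call $U$ \textbf{untwisted} if $o_i(Z)=o_j(Z)$ for all such $i,j,Z$.

When $g\le2$, the singular points of $C$ are of two kinds. A \textbf{seminormal} point is a node or a union of three coordinate axes. There the regular functions are the tuples of functions on the branches with equal values. Any other point has $j_W=3$ and $\B_W\ne\emptyset$, or $j_W=4$ and $\B_W=\emptyset$. There the first derivatives of a regular function along the branches come from one linear form on the tangent plane of $\P^2$.

\begin{lemma}
Assume that $g\le2$ and $e(J)\ge2$ for all $J$. Let $Z\subset W=H_i\cap H_j$ and $U=Z\cap X$ be as above, and let $y\in C$ be the point given by $W$.
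\begin{itemize}
\item[(1)] Suppose that $U$ belongs to a set $\mathcal{U}\subset\A^X$ such that the class of $\sum_{U'\in\mathcal{U}}D_{U'}$ in $\Pic C$ is the same for all general $\tau$. Then $o_i(Z)=o_j(Z)$ if $y$ is seminormal, and otherwise $o_i(Z)-o_j(Z)$ is zero in $\K$.
\item[(2)] If the pair is free and balanced, $y$ is not seminormal, and $\Lambda_j$ is bivalent, then $|o_i(Z)-o_j(Z)|\le1$.
\end{itemize}
\label{orders}
\end{lemma}

\pf
(1) Put $G_r:=\prod_{U'\in\mathcal{U}}G_{r,U'}$. For general $\tau,\tau'$ there are nonzero constants $a_r$ such that
$$
\phi:=\big(a_rG_r(\sigma,\tau')/G_r(\sigma,\tau)\big)_r
$$
is a unit at every singular point of $C$.

Let $y$ be seminormal. Since all $e(J)\ge2$, the curve $C\setminus\{y\}$ is connected. So there is a cycle of lines $\Lambda_{r_0}=\Lambda_i,\Lambda_{r_1}=\Lambda_j,\ldots,\Lambda_{r_p}=\Lambda_i$ in which consecutive lines meet at distinct points $y_1=y,y_2,\ldots,y_p$ of $C$. Comparing the values of $\phi$ around the cycle shows that $\prod_s(G_{r_{s-1}}/G_{r_s})(\sigma y_s,\tau y_s)$ does not depend on $\tau$. This is a product of powers of affine functions $t_{U'}(\tau y_s)+\text{const}$ of $\tau$. They are pairwise nonproportional, and the one belonging to $Z$ has exponent $o_i(Z)-o_j(Z)$. So this exponent is zero.

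Otherwise, let $\beta$ be the equation of a third line through $y$, and take $\tau'=\tau+\beta\otimes x$ with $x\in X$ general. The differential of $\log\phi_r$ at $y$ is $(\partial_x\log G_r)(\sigma y,\tau y)\,\beta|_{\Lambda_r}$. These differentials come from one linear form. It vanishes on the third line, so it is a multiple of $\beta$. Hence $\partial_x\log(G_i/G_j)=0$ on $W$, and the residue along $Z$ gives the assertion.

(2) Now put $G_r:=\prod_{U'\in\A^X}G_{r,U'}$. Suppose first that $\B_W\ne\emptyset$. By Proposition \ref{defect} and Lemma \ref{bal} (2), there is $(f_rB_r)_r\in M$ such that $f_j$ is a linear form which does not vanish on $W$. At the generic point of $W$, the module $M=M_X$ has a generator $(f_r^0B_r/G_r)_r$, where the $f_r^0$ are functions on $V'$ which are units there. So $f_iG_i/f_i^0=f_jG_j/f_j^0$ on $W$. Since $Z+X=W$, the $f_r^0$ have order zero along $Z$. Therefore $o_i(Z)\le o_j(Z)+1$.

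For the opposite inequality, with $\B_W$ arbitrary, use $N:=\Hom_R(M,R)$. It is Cohen--Macaulay, and its plane section is a twist of $\N$. Since $B_r'R_r\subset M$, its elements are tuples $(p_r\prod_{s\ne r}\alpha_s/B_r')_r$ with $p_r\in R_r$, and $p_r$ gives the image in $\N|_{\Lambda_r}$. At the generic point of $W$, the module $N=N_X$ is free of rank one over $R_W$ or $\End(\p_WR_W)$. An element of either ring has the same restriction to $W$ on all branches. By Lemma \ref{bal} (2) we can take $p_j$ linear and nonzero on $W$. The same argument, with $p_r/G_r$ in place of $f_rG_r$, gives $o_j(Z)\le o_i(Z)+1$.

If $\B_W=\emptyset$, then $j_W=4$ and all lines are bivalent by (\ref{valence}). So the last inequality also holds with $i$ and $j$ exchanged. \owari

\begin{lemma}
Let $C$ be connected and $g\le2$. Assume that the pair is free, or that all singular points of $C$ are seminormal. If $U$ is untwisted, then $\OO_C(D_U)\simeq\OO_C(\delta)$ for some integer $\delta$.
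\label{untwisted}
\end{lemma}

\pf
The $G_{i,U}$ have a common degree $\delta$, and they agree at every singular point. We show that they form a section of $\OO_C(\delta)$. This is clear at the seminormal points.

Let $y$ be another singular point, with flat $W$. For $H_i\supset W$, write $G_{i,U}=\prod_ZG_{i,Z}$, collecting the factors which vanish on each flat $Z\subset W$ as above. The pair $(\A_Z,\B_Z)$ is free of rank three. Its curve $C'$ consists of the lines through $y$, so it has three lines and genus one, or four lines and genus two. We have $\N_Z=\N_W(D_Z)$, where $\N_W$ is a twist of $\OO_{C'}$ and $D_Z$ is cut out by the $G_{i,Z}$. These forms have a common degree $o$, so the pair is balanced with $n=0$.

By Lemma \ref{bal} (3), a nonspecial free pair of this kind has rank at least four. Hence $\OO_{C'}(D_Z)\simeq\OO_{C'}(o)$. Thus $(a_iG_{i,Z})_i$ is regular at $y$ for some nonzero constants $a_i$. They are equal, since the $G_{i,Z}$ agree at $y$. Taking the product over $Z$ completes the proof. \owari

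\section{Proof of main results}

The assertions of optimality are proved in Example \ref{ziegler}.
\medskip

\noindent
\textbf{Proof of Theorem \ref{main}}.
We use induction on $k$. Objects attached to the second pair carry a tilde, and we identify the two lattices. By Theorem \ref{crit}, the second pair is free if $\tilde h=h$. This settles $k=1$, where $h_1=b_1$.

If some $\E$ splits $(\A,\B)$, then $\E$ is free by Lemma \ref{split}, and we apply the induction hypothesis to $(\A,\E)$ and $(\E,\B)$. So we may assume that both pairs are balanced. Suppose that $\tilde h\ne h$. Corollary \ref{ineq} gives
\begin{equation}
\sum h_i^2\le\sum\tilde h_i^2-2\tilde\Delta.
\label{compare}
\end{equation}
By Lemma \ref{bal} (1) it follows that $\tilde\nu>\nu$.

Every point which is not seminormal lies on a bivalent line. We apply Lemma \ref{orders} (1) to the second pair and Lemma \ref{orders} (2) to the first, and obtain:
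\begin{itemize}
\item[$(*)$] if the class of $\sum_{U\in\mathcal{U}}\tilde D_U$ is constant, then every $U\in\mathcal{U}$ is untwisted.
\end{itemize}

\noindent
\textbf{Case 1: $n=0$ or $n=2$.}
Put $\LL:=\N(-d)$ if $n=0$, and $\LL:=\M(d)$ if $n=2$. This line bundle has degree zero on every line, so it is either trivial or without sections. Since $\tilde\nu>\nu$, the bundle $\tilde\LL$ is trivial and $\LL$ is not. In particular the first pair is nonspecial.

By (\ref{twist}) and $(*)$, every $U$ is untwisted. By Lemma \ref{untwisted}, $\M$ is a twist of $\M_X$. So $(\A_X,\B_X)$ is a free, balanced, nonspecial pair with the same $n$ and $g$. Its rank is at most $k$. By Lemma \ref{bal} (3), $g=2$ and the $\alpha_i$ are linearly independent. Thus $C$ is nodal with dual graph $\Gamma$.

The induced cycles generate $H_1(\Gamma;\mathbb{Z})$. So $\LL|_{C_J}$ is nontrivial for some induced cycle $J$. Consider the pair $(\A,\E_{J^c})$ if $n=0$, and $(\E_J,\B)$ if $n=2$. Its curve is $C_J$, and its sheaf $\N$, respectively $\M$, is a twist of $\LL|_{C_J}$. Its localization at $X_J:=\bigcap_{i\in J}H_i$ is $(\A_{X_J},\B_{X_J})$.

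Since $\tilde\LL|_{\tilde C_J}$ is trivial, Lemma \ref{orders} (1) shows that every $U$ is untwisted for this smaller pair. By Lemma \ref{untwisted}, $\LL|_{C_J}$ is then a twist of $\N_{X_J}$, respectively $\M_{X_J}$. Hence $(\A_{X_J},\B_{X_J})$ is a free, balanced, nonspecial pair of genus one and rank $|J|$. This contradicts Lemma \ref{bal} (3).
\medskip

\noindent
\textbf{Case 2: $n=1$.}
Here $g=2$. The bundle $\N(-d)$ has degree one on a line $\Lambda_v$ with $e_v\in\{3,4\}$, and degree zero on all other lines. Let $C''$ be the union of the other lines. Each connected component of $C''$ meets $\Lambda_v$ in length at least two, and $\chi(\OO_{C''})=e_v-2$. It follows that $H^1(\OO_{C''})=0$.

Consider a section of any line bundle with these degrees. If it vanishes at a point of $C''$, then it vanishes on a connected component of $C''$, hence on $\Lambda_v$, hence everywhere. So such a bundle has at most one section up to scalars. If it has one, it is $\OO_C(p)$ for a smooth point $p$ of $C$ on $\Lambda_v$. The same holds on $\tilde C$. Therefore $\nu=0$, $\tilde\nu=1$ and $h=(d+1,\ldots,d+1)$.
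\smallskip

\textit{Step 1. The bundle $\tilde\N_X(-d)\otimes\OO(\sum_U\tilde D_U(\xi_U))$ has a section when the $\xi_U$ are general and chosen independently.}

A member of $\tilde\A$ which does not contain $X$ has an equation $t_U+\lambda=0$, with $\lambda$ a form on $V'$. Regard the $t_U$ as independent coordinates. This defines a pair $(\hat\A,\hat\B)$, whose members need not be free, and a linear map $\iota$ which pulls it back to $(\tilde\A,\tilde\B)$. The two pairs have the same localizations at $X$ and at each $U$, up to empty factors. So they have the same $b_i$, the same $b_i'$ and the same curve. By (\ref{twist}), the bundle in question is $\hat\N(-d)$.

Apply Theorem \ref{ST} to the quotient $(\bigoplus B_iR_i)/M$ and its analogues for the localized pairs. It vanishes at flats lying on at most one $H_i$. A flat of codimension at most three which lies on two $H_i$ either contains $X$ or meets $X$ in some $U$. These flats and their localizations are the same for the two pairs. Hence $K(\hat M;q)\equiv K(\tilde M;q)$ modulo $(1-q)^4$. By (\ref{K}) and (\ref{compare}),
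$$
\sum\hat h_i^2-2\hat\Delta=\sum\tilde h_i^2-2\tilde\Delta\ge\sum h_i^2.
$$
If $\hat\N(-d)$ had no section, then $\hat h=h$, and so $\hat\Delta=0$. The restriction of $\hat M$ to the image under $\iota$ of a general plane gives $\tilde\M$. So Proposition \ref{defect} would give $\tilde h=\hat h=h$, which is false.
\smallskip

\textit{Step 2. Exactly one $\tilde D_U$ has nonconstant class, and the $\alpha_i$ are linearly independent.}

Suppose that $\tilde D_U$ and $\tilde D_{U'}$ both have nonconstant class. Choose two general values of $\xi_U$ and two of $\xi_{U'}$, and fix general values of the other forms. Step 1 gives four points $p_{11},p_{12},p_{21},p_{22}\in\tilde\Lambda_v$ with
$$
p_{11}+p_{22}\sim p_{12}+p_{21},\qquad p_{11}\ne p_{12},\ p_{21}.
$$
Here $p_{11}$ and $p_{22}$ are independent general points of $\tilde\Lambda_v$. By the Riemann--Roch theorem, a nonzero section of $\omega_{\tilde C}$ vanishes at both. But $H^0(\omega_{\tilde C})$ has dimension two, and no nonzero section vanishes on all of $\tilde\Lambda_v$, because $H^1(\OO_{\tilde C''})=0$. So two general points impose independent conditions, a contradiction.

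Let $Z$ be the unique $U$ with nonconstant class if there is one, and let $Z=X$ otherwise. By $(*)$, Lemma \ref{untwisted} and (\ref{twist}), $\M$ is a twist of $\M_Z$. Lemma \ref{bal} (3) gives $\codim Z\ge k+1$. So $Z$ is some $U_0\in\A^X$, and $\codim X=k$.
\smallskip

\textit{Step 3. The gluing equations.}

Now $C$ is nodal, and its dual graph $\Gamma$ has no bridge and has first Betti number two. The sheaf $\M(d)$ is a line bundle. It has degree one on a line $\Lambda_w$ with $e_w\ge3$, and degree zero on the others. Replace the first pair by its localization at $U_0$, shifting $d$ accordingly. For the second pair fix general $\xi_U$ for all $U\ne U_0$. Only $\xi:=\xi_{U_0}$ varies in what follows.

Write elements of $M$ as $(f_iB_i)_i$. The condition at a node $y=\Lambda_i\cap\Lambda_j$ reads $a_{y,i}f_i=a_{y,j}f_j$ on $H_i\cap H_j$. Here $a_{y,i}/a_{y,j}$ is $G_{i,U_0}/G_{j,U_0}$ times a function on $V'$, in lowest terms. As a function of $\xi$, each coefficient is a nonzero constant times a product of factors $\xi(y)+\text{const}$. The factors are indexed by flats of codimension three, and their multiplicities are the same for both pairs. All these coefficients are pairwise coprime.

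The two coefficients at a node never vanish simultaneously. So the equations describe the restriction of $M$ to the plane for every $\xi$, general or not. A section of $\M(d)$ is a solution of $k+1$ linear equations in $k+1$ unknowns. Let $\vartheta(\xi)$ be the determinant. By Proposition \ref{defect}, $\vartheta$ has no zero. On the other hand, $\tilde\vartheta$ vanishes identically by Step 1, and by Step 2 the coefficients are not all constant. There are two possible shapes of $\Gamma$.

(a) \textit{$\Gamma$ consists of two cycles through $w$.} Let $y_1,\ldots,y_4$ be vectors representing the nodes on $\Lambda_w$. Eliminating along the cycles leaves $A_1f_w(y_1)=A_2f_w(y_2)$ and $A_3f_w(y_3)=A_4f_w(y_4)$, where the $A_r$ are products of coefficients. Thus
$$
\vartheta=\pm\det(A_1y_1-A_2y_2,\ A_3y_3-A_4y_4).
$$
So $A_1$ and $A_2$ have no common zero. Hence one of them is constant, or all their factors belong to one node. The same is then true of $\tilde A_1$ and $\tilde A_2$. Since $\tilde\vartheta=0$, coprimality shows that $\tilde A_3,\tilde A_4$ span the same space as $\tilde A_1,\tilde A_2$. Therefore the top degree forms of $\tilde A_3$ and $\tilde A_4$ involve only nodes of the first cycle. But their factors belong to the second cycle. So all four polynomials are constant, a contradiction.

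(b) \textit{$\Gamma$ consists of three paths from $w$ to another vertex.} For the $r$-th path, let $A_r$ be the product of the coefficients at the ends of its edges nearer to $w$, and $A_r'$ the product of those at the other ends. Then
$$
\vartheta=\gamma_1A_1'A_2A_3+\gamma_2A_1A_2'A_3+\gamma_3A_1A_2A_3'
$$
with nonzero constants $\gamma_r$. Since $\tilde\vartheta=0$, the $\tilde A_r$ are constant by coprimality. So the $\tilde A_r'$ satisfy a linear relation with nonzero coefficients. If one of them were constant, comparing top degree forms would show that all are. Hence none is constant.

Choose factors $\ell_1$ of $\tilde A_1'$ and $\ell_2$ of $\tilde A_2'$. Then $\tilde A_3'$ vanishes on the line $\ell_1=\ell_2=0$, so it has a factor $\ell_3$ in the span of $\ell_1,\ell_2$. The three corresponding nodes are distinct and collinear. By Step 2 the $k$ lines are general, so these nodes lie on one of them, say the $i$-th. Thus $\ell_r$ belongs to a flat
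$$
Z_r=\{\alpha_i=\alpha_{j_r}=t_{U_0}+\lambda_r=0\},\qquad r=1,2,3.
$$

Put $E_r:=V'\cap H_i\cap H_{j_r}$. In either pair, the three factors have a common zero for general $\sigma$ if and only if $\sum\lambda_r(x_r)=0$ for all $x_r\in E_r$ with $\sum x_r=0$. The $E_r$ are coordinate subspaces. So this holds if and only if $\lambda_r=\lambda_s$ on $E_r\cap E_s$ for all $r\neq s$, that is, $\codim(Z_r\cap Z_s)=4$ for all $r\ne s$. This is a condition on the lattice, and it holds for the second pair. Hence $A_1',A_2',A_3'$ have a common zero. There $\vartheta$ vanishes, a contradiction. \owari

\noindent
\textbf{Proof of Theorem \ref{three}}.
Let $\A$ and $\B$ both be free, and let $\tilde\A,\tilde\B$ have the same lattice data. We show by induction on $|\A\setminus\B|+|\B\setminus\A|$ that if one of $\tilde\A,\tilde\B$ is free, so is the other. If one arrangement contains the other, this is Theorem \ref{main}. Otherwise we may assume by symmetry that $\B\setminus\A=\{H_0\}$, and that $\A\setminus\B$ is $\{H_1\}$ or $\{H_1,H_2\}$. Put $\E:=\A\cap\B$. It suffices to show that $\E$ or some $\B\cup\{H_i\}$ is free, since these are closer to both $\A$ and $\B$.

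By Lemma \ref{basic}, $D(\E)=D(\B)+S\varphi$ with $\varphi$ homogeneous, and $\pd D(\E)\le1$, as is known from \cite{A4}. Let $S_+$ be the irrelevant ideal. If $\alpha_{H_0}\varphi\notin S_+D(\B)$, then $D(\E)$ has $\ell$ generators and $\E$ is free. So assume that $\alpha_{H_0}\varphi\in S_+D(\B)$.

The module $M(\A,\E)=D(\E)/D(\A)$ has projective dimension one, so it is Cohen--Macaulay. The pair $(\A,\E)$ has genus zero, so it is not balanced. By Lemma \ref{split}, after renumbering, the map
$$
\psi:D(\E)\to R_1,\qquad\theta\mapsto\theta(\alpha_1)/B_1
$$
is surjective, where $B_1$ is formed with $\E$. If $\psi(D(\B))\ne R_1$, then $\psi(\varphi)$ is a nonzero constant. This gives $\alpha_{H_0}\in S_+^2R_1$, which is absurd. So $D(\B)/D(\B\cup\{H_1\})\simeq R_1(-b_1)$, and $\B\cup\{H_1\}$ is free. \owari

\noindent
\textbf{Proof of Theorem \ref{explicit}}.
Suppose first that the pair is not balanced. Pairs with at most two added hyperplanes have genus zero, and pairs of genus zero are never balanced. By Lemma \ref{split} (2) and induction, $h=(m_1,\ldots,m_k)$ for some numbering. By (\ref{major}) we get $h=m$, and Theorem \ref{crit} applies.

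Let the pair be balanced, so that $k=3$, $g=1$ and $n=0$. If it is exceptional, then some $U$ is twisted. By Lemma \ref{orders} (1), $\N(-d)$ is nontrivial on a general plane. So $h=(d+1,d+1,d+1)=m$ again.

Otherwise $m=(d,d+1,d+2)$. If (\ref{id}) holds for $m$, then $h=m$ by Corollary \ref{ineq} and (\ref{major}), so the pair is free. Conversely, suppose that the pair is free and $h\ne m$, so that it is nonspecial. If all $U$ were untwisted, Lemmas \ref{untwisted} and \ref{bal} (3) would give $\codim X\ge4$. So some $U$ is twisted. Since the pair is not exceptional, $C$ consists of three concurrent lines, and $\Pic^0C\simeq\K$.

By Lemma \ref{orders} (2), some $o_i(Z)-o_j(Z)$ equals $\pm1$. By the computation in the proof of Lemma \ref{orders} (1), replacing $\tau$ by $\tau+s\beta\otimes x$ changes the class of $\M(d)$ by a fixed nonzero multiple of $s$. So $\M(d)$ is trivial on some plane. This contradicts Proposition \ref{defect}. Hence $h=m$, and (\ref{id}) holds for $m$. \owari

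\section{Examples}

\begin{example}
Let $\A$ be defined over $\mathbb{C}$ by $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$. Let $\tilde\A$ consist of the nine planes $ax+by+z=0$ over $\mathbb{F}_3$. Both lattices are that of the affine plane $\mathbb{F}_3^2$. Ziegler observed in Example 4.1 of \cite{Z} that $\A$ is free and $\tilde\A$ is not. Indeed, $\A$ is a reflection arrangement with exponents $(1,4,4)$, whereas $D(\tilde\A)$ contains $x^3\partial_x+y^3\partial_y+z^3\partial_z$, which is not a multiple of the Euler derivation.

Let $\B$ and $\tilde\B$ correspond to the five points with $ab=0$. Their lattice is supersolvable, so both are free. The line through any two of the four remaining points $(\pm1,\pm1)$ contains one of these five. So $k=4$, the graph $\Gamma$ is complete, and $g=3$. This proves the last assertions of Theorems \ref{main} and \ref{three}. Products with Boolean arrangements give such examples in every rank at least three.
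\label{ziegler}
\end{example}

\begin{example}
The exceptional case of Theorem \ref{explicit} occurs for free pairs. The arrangement $\A$ of Edelman and Reiner \cite{ER} in $\mathbb{R}^4$ can be defined by
$$
x_0\prod_{i=1}^3(x_i^2-x_0^2)\prod_{1\le i<j\le3}(x_i+x_j)=0.
$$
It is free with exponents $(1,3,3,3)$. Let $H_1,H_2,H_3$ be $x_1=x_0$, $x_2=-x_0$ and $x_0=0$. Then $\B$ is the graphic arrangement of a triangulated pentagon, so it is free with exponents $(1,2,2,2)$. All $b_i=1$ and all $b_i'=3$. For $Z=\{x_0=x_1=-x_2=x_3\}$ we have $b(\B_Z,H_1)=0$ and $b(\B_Z,H_2)=1$. So the pair is exceptional, and (\ref{id}) holds with $m=(2,2,2)$.
\end{example}

\end{document}
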